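\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\Cay}{\mathcal{C}}

\begin{document}
\title{Symmetric Groups and Five Shears}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kassabov's theorem that the groups
$\Alt(n)$ and $\Sym(n)$ have explicit generating sets of bounded size whose
Cayley graphs are expanders, for all $n$. It rests on five shears of a
four-dimensional space over a finite field, and uses only linear algebra and
one commutator identity.
\end{abstract}

Given a set $A$ of vertices of a finite graph, write $\partial A$ for the set
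of vertices outside $A$ which have a neighbor in $A$. The graph is an
\emph{$\epsilon$-expander} when $|\partial A|>\epsilon|A|$ for every non-empty
$A$ containing at most half of the vertices. We are concerned with the Cayley
graphs $\Cay(G;S)$ of finite groups, in which $x\in G$ is joined to $sx$ for
each $s\in S$. Since the work of G.~Margulis~\cite{Mar}, their expansion has
usually been proved through unitary representations; see the book of
A.~Lubotzky~\cite{Lub} for the background.

\begin{definition}
Let $S$ be a subset of a finite group $G$. The \emph{Kazhdan constant}
$\KC(G;S)$ is the infimum of $\max_{s\in S}\|sv-v\|$ over the unit vectors $v$
in unitary representations of $G$ with no non-zero invariant vector. We say
that $S$ \emph{controls $G$ with constant $C$} if
$$
\|gv-v\|\le C\max_{s\in S}\|sv-v\|
$$
for every $g\in G$ and every vector $v$ in every unitary representation of $G$.
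\end{definition}

These notions are related to expansion by a standard fact.

\begin{theorem}
\label{standard}
If $S$ controls $G$ with constant $C$, then $\KC(G;S)\ge\sqrt2/C$, and
$\Cay(G;S)$ is an $\epsilon$-expander for every $\epsilon<1/(2C^2)$. In
particular $S$ generates $G$.
\end{theorem}

Indeed, in the absence of invariant vectors the mean of $gv$ over $g\in G$ is
zero, so the mean of $\|gv-v\|^2$ is $2\|v\|^2$. This gives the first claim.
For the second, let $v\in\ell^2(G)$ be the indicator function of a set $A$ with
$|A|\le|G|/2$. The mean of $\|gv-v\|^2=2|gA\setminus A|$ is
$2|A|(1-|A|/|G|)\ge|A|$. Hence $|\partial A|\ge|sA\setminus A|\ge|A|/(2C^2)$
for some $s\in S$.

\medskip

M.~Kassabov~\cite{K1,K2} proved that the alternating and symmetric groups can
be made into expanders of bounded degree. His argument combines the expansion
of large powers of $\SL_{3s}(\F_2)$, the character estimates of
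Y.~Roichman~\cite{Ro}, and the analysis of a random walk on long tuples of
points. Another source of expanding alternating groups is property~\emph{T}
for automorphism groups of free groups~\cite{KNO,SS}, together with a theorem
of R.~Gilman~\cite{Gil} on their finite quotients.

The simplest earlier constructions that we know of, and the closest to ours,
are those of P.-E.~Caprace and M.~Kassabov~\cite{CK} and of L.~Bartholdi and
M.~Kassabov~\cite{BK}. They use groups generated by polynomial shears. A
spectral gap comes from the angle estimates of M.~Ershov and
A.~Jaikin-Zapirain~\cite{EJ} and the criterion in~\cite{K3}, supplemented
in~\cite{BK} by property~\emph{T} of $\SL_n(\Z[1/N])$. The finite quotients
are then shown to be highly transitive, and are recognized as alternating
groups by the classification of finite simple groups or by the bounds of
L.~Babai and L.~Pyber on multiply transitive groups.

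\medskip

We keep the shears, but need none of these theorems. Let $q=11^k$ with
$k\ge1$, and let $t$ generate the multiplicative group of $\F_q$. If
$f:\F_q^4\to\F_q$ does not depend on the coordinate $x_i$, the \emph{shear}
$e_i(f)$ is the permutation of $\F_q^4$ which adds $f(x)$ to $x_i$ and leaves
the other coordinates alone.

\begin{theorem}
\label{five}
The five permutations
$$
s_1=e_1(x_2x_3),\quad s_2=e_2(x_3),\quad s_3=e_3(x_4),\quad
s_4=e_4(x_1),\quad s_5=e_1(t)
$$
generate $\Alt(q^4)$ and control it with constant $30$. Thus the corresponding
Cayley graphs of the groups $\Alt(11^{4k})$ are $1/2000$-expanders.
\end{theorem}

The degrees $11^{4k}$ form a geometric progression, which is dense enough to
give the main theorem of~\cite{K1} in full.

\begin{theorem}[Kassabov]
\label{all}
For suitable absolute constants $L$ and $\epsilon>0$, and for every $n$, one
can construct generating sets $F_n$ of $\Alt(n)$ and $\tilde F_n$ of
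$\Sym(n)$, each of size at most $L$, such that $\Cay(\Alt(n);F_n)$ and
$\Cay(\Sym(n);\tilde F_n)$ are $\epsilon$-expanders.
\end{theorem}

For $n\ge11^4$ our sets have fewer than $3\cdot10^9$ elements and Kazhdan
constants larger than $10^{-11}$. We show at the end that one can also take
$L=8$.

The shears $s_1,\dots,s_4$ appear, up to a scalar, among the generators
in~\cite{BK}, as do the ideas of using multilinear shears to get nilpotent
subgroups of class two and of building polynomials by commutators. The
simplification comes from the translation $s_5$. Shears such as
$s_1,\dots,s_4$ fix the origin, preserve subfields and commute with the
Frobenius map, and the fixed characteristic constructions in~\cite{CK} have to
work around all three features. A single translation by $t$ removes them.
Being a shear itself, it fits into the same spectral estimate as the other
generators. The group then contains all affine maps of determinant one, and
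we can write down a $3$-cycle in it directly.

\bigskip

\noindent
\textbf{Proof of Theorem~\ref{five}:}
Let $G=\langle s_1,\dots,s_5\rangle$. We first list the commutators of the
generators. From this list we deduce that they control $G$, and then we show
that $G$ is the alternating group. Permutations are composed from right to
left, and $[a,b]=aba^{-1}b^{-1}$.

Since $e_i(f)e_i(f')=e_i(f+f')$, every non-trivial shear has order $11$ and is
therefore even. If $i\ne j$ and the functions $u,w,f$ depend on neither $x_i$
nor $x_j$, then
\begin{equation}
\label{comm}
[\,e_i(u+wx_j),\,e_j(f)\,]=e_i(wf).
\end{equation}
To see this, multiply the two shears on the left in both orders. Both products
add $f$ to $x_j$. The one in which $e_j(f)$ acts first adds $u+w(x_j+f)$ to
$x_i$, while the other adds $u+wx_j$. Notice that $e_i(wf)$ commutes with both
shears: with the first because they change the same coordinate, and with the
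second by the case of~(\ref{comm}) in which the coefficient of $x_j$ is zero.

Six of the ten pairs of generators give
$$
\begin{array}{lll}
{[s_1,s_2]}=e_1(x_3^2),\quad & [s_1,s_3]=e_1(x_2x_4),\quad &
[s_4,s_1]=e_4(x_2x_3),\\[3pt]
{[s_2,s_3]}=e_2(x_4), & [s_3,s_4]=e_3(x_1), & [s_4,s_5]=e_4(t),
\end{array}
$$
and the other four pairs commute. So \emph{each $[s_i,s_j]$ is a shear
commuting with $s_i$ and $s_j$, and each generator fails to commute with at
most three others.}

\medskip

Now fix a vector $v$ in a unitary representation of $G$. Passing to the span
of its orbit, we may take the representation to be finite dimensional. Let
$P_i=\frac1{11}\sum_{l=0}^{10}s_i^l$ be the orthogonal projection onto the
vectors fixed by $s_i$, and put $Q_i=1-P_i$ and $\theta=1/\sqrt{11}$. We claim
that for $i\ne j$
\begin{equation}
\label{pair}
Q_iQ_j+Q_jQ_i\ge-\theta\,(Q_i+Q_j)
\end{equation}
as self-adjoint operators. The eigenspaces of $[s_i,s_j]$ are orthogonal and
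invariant under $s_i$ and $s_j$. We may treat them one at a time, and so assume
that $s_is_j=\zeta s_js_i$ for a scalar $\zeta$ with $\zeta^{11}=1$.

If $\zeta=1$, then $Q_i$ and $Q_j$ commute, and the left side of~(\ref{pair})
is twice a projection. If $\zeta\ne1$, then for $0<l<11$ the operator $s_j^l$
sends the vectors fixed by $s_i$ into the eigenspace of $s_i$ with eigenvalue
$\zeta^l\ne1$. Hence $P_is_j^lP_i=0$. It follows that $P_iP_jP_i=P_i/11$, and
so $\|P_jP_i\|\le\theta$. For any vector $\xi$ we then have
$|\langle P_i\xi,P_j\xi\rangle|\le\theta\|P_i\xi\|\,\|P_j\xi\|$, whence
$$
\|(P_i+P_j)\xi\|^2\le(1+\theta)\left(\|P_i\xi\|^2+\|P_j\xi\|^2\right)
=(1+\theta)\langle(P_i+P_j)\xi,\xi\rangle .
$$
Thus the eigenvalues of $P_i+P_j$ are at most $1+\theta$, and those of
$Q_i+Q_j$ are at least $1-\theta$. This gives
$(Q_i+Q_j)^2\ge(1-\theta)(Q_i+Q_j)$, which is~(\ref{pair}).

The operator $\Delta=Q_1+\dots+Q_5$ is non-negative, and its kernel is the
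space of $G$-invariant vectors. In the expansion of $\Delta^2$ the commuting
pairs contribute non-negative terms. Applying~(\ref{pair}) to the other pairs
yields
$$
\Delta^2=\Delta+\sum_{i<j}(Q_iQ_j+Q_jQ_i)\ge(1-3\theta)\Delta\ge\Delta/11 .
$$
Therefore every non-zero eigenvalue of $\Delta$ is at least $1/11$. Let $v'$ be
the component of $v$ orthogonal to the invariant vectors, and let
$\delta=\max_i\|s_iv-v\|$. Each eigenvalue of $s_i$ other than $1$ is at
distance at least $2\sin(\pi/11)>1/2$ from $1$, so $\|Q_iv\|\le2\delta$.
Consequently
$$
\|v'\|^2\le11\langle\Delta v,v\rangle=11\sum_{i=1}^5\|Q_iv\|^2\le220\,\delta^2,
$$
and $\|gv-v\|\le2\|v'\|\le30\,\delta$ for all $g\in G$. So the five generators
control $G$ with constant $30$.

\medskip

It remains to identify $G$, and we begin with the affine maps. Suppose that
$e_1(\lambda)\in G$ for some constant $\lambda\in\F_q$. By~(\ref{comm}), $G$
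also contains
$$
\begin{array}{ll}
e_4(\lambda)=[s_4,e_1(\lambda)],\qquad & e_3(\lambda)=[s_3,e_4(\lambda)],\\[3pt]
e_2(\lambda)=[s_2,e_3(\lambda)], & e_1(\lambda x_2)=[s_1,e_3(\lambda)].
\end{array}
$$
This applies to $\lambda=t$, so $e_1(tx_2)\in G$. Since
$[e_1(tx_2),e_2(\lambda)]=e_1(t\lambda)$, it then applies to every positive
power of $t$. Hence $G$ contains all translations and all $e_1(\lambda x_2)$.

Starting from $e_1(x_2),s_2,s_3,s_4$, the relations
$[e_i(x_j),e_j(x_l)]=e_i(x_l)$ for distinct $i,j,l$ produce every $e_i(x_j)$.
These generate $\SL_4(\F_{11})$, so $G$ contains the even permutations of the
four coordinates. Conjugating $e_1(\lambda x_2)$ by them gives every
$e_i(\lambda x_j)$. Thus $G$ contains $\F_q^4\rtimes\SL_4(\F_q)$. In
particular, it is transitive on ordered triples of non-collinear points.

\medskip

Next let $f$ be a function of $x_3$ and $x_4$ such that $e_1(f)\in G$. Then $G$
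contains $e_2(f)=[e_2(x_1),e_1(f)]$. As it contains
$e_1(x_2x_4)=[s_1,s_3]$, it also contains
$$
e_1(x_3f)=[s_1,e_2(f)]\qquad\mbox{and}\qquad
e_1(x_4f)=[e_1(x_2x_4),e_2(f)].
$$
Beginning with the constants, we obtain $e_1(f)\in G$ for all monomials $f$ in
$x_3,x_4$, and hence for all polynomials. In particular
$$
a=e_1\bigl((1-x_3^{q-1})(1-x_4^{q-1})\bigr)\in G .
$$
The support of $a$ is the plane $x_3=x_4=0$. Let $b\in G$ be the conjugate of
$a$ by $(x_1,x_2,x_3,x_4)\mapsto(x_3,x_4,x_1,x_2)$. Its support is the plane
$x_1=x_2=0$, so the two supports meet only at the origin. Put
$y=a(0)=(1,0,0,0)$ and $z=b(0)=(0,0,1,0)$. On the support of $b$, the
permutation $a$ agrees with the transposition $(0\;y)$. Since $b$ fixes $y$,
we get
$$
[a,b]=(0\;y)\,b\,(0\;y)\,b^{-1}=(0\;y)(z\;y).
$$
This is a $3$-cycle on three non-collinear points, so by conjugation $G$
contains every such $3$-cycle. If $y_1,y_2,y_3$ are distinct points of a line
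and $y_0$ lies off that line, then
$(y_1\;y_2\;y_3)=(y_1\;y_2\;y_0)(y_0\;y_2\;y_3)$ is in $G$ as well. Thus $G$
contains all $3$-cycles. Its generators are even, so $G=\Alt(q^4)$. The
statement about expansion follows from Theorem~\ref{standard}.
$\square$

\medskip

\noindent
\textbf{Proof of Theorem~\ref{all}:}
A connected graph on $M$ vertices is a $1/M$-expander, so any generating sets
will do for the finitely many $n<11^4$. For the other values of $n$, choose
$m=11^{4k}$ with $m\le n<11^4m$, and put $r=30000$. Since $r(m-3)/2\ge n$, we
can cut $\{1,\dots,n\}$ into $r$ intervals, possibly empty, each with at most
$(m-3)/2$ points. For each pair of intervals, add the points $1$ and $2$ to
their union, and then add the smallest missing points until the set has $m$
elements. This produces $N=\binom r2$ sets $Y_1,\dots,Y_N$ of size $m$ such
that
\begin{quote}
each $Y_j$ contains $1$ and $2$, and any two points lie in a common $Y_j$.
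\end{quote}
Identify each $Y_j$ with $\F_q^4$, and let $F_n$ be the union of the resulting
$N$ copies of $\{s_1,\dots,s_5\}$. Let $\tilde F_n=F_n\cup\{\tau\}$, where
$\tau=(1\;2)$.

A rotation of a regular polygon is a product of two reflections. Applying this
to each cycle, we write any $g\in\Sym(n)$ as a product of two permutations of
order at most two. Each of these is a product of disjoint transpositions.
Assigning every transposition to a set $Y_j$ which contains its support, we
see that both factors lie in $\Sym(Y_1)\cdots\Sym(Y_N)$. Now $\tau$ normalizes
every $\Alt(Y_j)$, and $\Sym(Y_j)=\Alt(Y_j)\langle\tau\rangle$. Moving all
occurrences of $\tau$ to the right gives
$$
g=h_1h_2\cdots h_{2N}\,\tau^e,\qquad e\in\{0,1\},
$$
where each $h_l$ belongs to some $\Alt(Y_j)$. Here $e=0$ if $g$ is even. In any
unitary representation of $\Sym(n)$, or of $\Alt(n)$ when $e=0$, the triangle
inequality and Theorem~\ref{five} give
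$$
\|gv-v\|\le\sum_{l=1}^{2N}\|h_lv-v\|+\|\tau^ev-v\|
\le60N\max_{s\in F_n}\|sv-v\|+\|\tau^ev-v\| .
$$
Hence $F_n$ controls $\Alt(n)$, and $\tilde F_n$ controls $\Sym(n)$, with
constant $60N+1<3\cdot10^{10}$. Both sets have at most $5N+1<3\cdot10^9$
elements, and Theorem~\ref{standard} finishes the proof.
$\square$

\medskip

At the price of a smaller $\epsilon$, one copy of the five shears is enough.
Keep $m$ and $r$ as above, and put $d=(m-5)/2$, an even number with $rd\ge n$.
Rename the points $3,\dots,n$ as $z_0,\dots,z_{n-3}$, and let
$Y=\{1,2,z_0,\dots,z_{m-3}\}$. Let $\alpha$ and $\beta$ be the $d$-th powers of
the cycles $(z_0\;\cdots\;z_{n-3})$ and $(z_d\;\cdots\;z_{n-3})$. Both are
even. Given two of the renamed points, some $\alpha^{-i}$ with $0\le i<r$ takes
the first into $\{z_0,\dots,z_{d-1}\}$. Some $\beta^{-j}$ with $0\le j<r$ then
fixes the first and takes the second into $\{z_0,\dots,z_{2d-1}\}\subset Y$. So
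the $r^2$ sets $\alpha^i\beta^jY$ can replace $Y_1,\dots,Y_N$ in the last
proof. The generators of their alternating groups may be taken to be words of
length less than $4r$ in $\alpha^{\pm1}$, $\beta^{\pm1}$ and the five
generators of $\Alt(Y)$. Thus seven elements control $\Alt(n)$, and eight
control $\Sym(n)$, with an absolute constant. Using at most two generators for
$n<11^4$, we get $L=8$ in Theorem~\ref{all}.

\bigskip

\noindent
\textbf{Acknowledgements: }
Besides the debt to~\cite{CK,BK} described above, the proof borrows several
known ideas. The bound $1/\sqrt p$ for groups of class two, and its use in
bounding Kazhdan constants, are from~\cite{EJ}, which builds on the work of
J.~Dymara and T.~Januszkiewicz~\cite{DJ}. Combining pairwise bounds by
squaring a sum of projections goes back at least to S.~Knabe~\cite{Kn}.
S.~Maubach~\cite{Mau} showed that the full group of tame automorphisms induces
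all even permutations of a finite affine space of dimension at least two. The
passage from a geometric progression to all $n$ by bounded products is
Kassabov's~\cite{K1}. The $3$-cycle obtained from supports meeting in one
point, and the factorization into two involutions, are classical.

\begin{thebibliography}{99}

\bibitem{BK}
L.~Bartholdi and M.~Kassabov, \emph{Property (T) and many quotients},
arXiv:2308.14529.

\bibitem{CK}
P.-E.~Caprace and M.~Kassabov, \emph{Tame automorphism groups of polynomial
rings with property (T) and infinitely many alternating group quotients},
arXiv:2210.00730.

\bibitem{DJ}
J.~Dymara and T.~Januszkiewicz, \emph{Cohomology of buildings and their
automorphism groups}, Invent. Math. 150 (2002), 579--627.

\bibitem{EJ}
M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative
universal lattices}, Invent. Math. 179 (2010), 303--347.

\bibitem{Gil}
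R.~Gilman, \emph{Finite quotients of the automorphism group of a free group},
Canad. J. Math. 29 (1977), 541--551.

\bibitem{KNO}
M.~Kaluba, P.~Nowak and N.~Ozawa, \emph{$\Aut(F_5)$ has property (T)},
Math. Ann. 375 (2019), 1169--1191.

\bibitem{K1}
M.~Kassabov, \emph{Symmetric groups and expanders}, Electron. Res. Announc.
Amer. Math. Soc. 11 (2005), 47--56.

\bibitem{K2}
M.~Kassabov, \emph{Symmetric groups and expander graphs}, Invent. Math. 170
(2007), 327--354.

\bibitem{K3}
M.~Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. 5
(2011), 445--477.

\bibitem{Kn}
S.~Knabe, \emph{Energy gaps and elementary excitations for certain VBS-quantum
antiferromagnets}, J. Stat. Phys. 52 (1988), 627--638.

\bibitem{Lub}
A.~Lubotzky, \emph{Discrete Groups, Expanding Graphs and Invariant Measures},
Progress in Mathematics 125, Birkh\"auser, 1994.

\bibitem{Mar}
G.~Margulis, \emph{Explicit constructions of expanders}, Problemy Peredachi
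Informatsii 9 (1973), no.~4, 71--80.

\bibitem{Mau}
S.~Maubach, \emph{Polynomial automorphisms over finite fields}, Serdica Math.
J. 27 (2001), 343--350.

\bibitem{Ro}
Y.~Roichman, \emph{Upper bound on the characters of the symmetric groups},
Invent. Math. 125 (1996), 451--485.

\bibitem{SS}
R.~Sauer and E.~Schesler, with an appendix by F.~Fournier-Facio,
\emph{Higher Brin--Thompson groups are Kazhdan}, arXiv:2610.09524.

\end{thebibliography}

\end{document}
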